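# Sharp Khintchine inequalities and degree-free Rosenthal inequalities for free chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge, Parcet and Xu proved Rosenthal, length-reduction and Khintchine inequalities in $L_p$, $2\le p\le\infty$, for homogeneous polynomials of degree $d$ in an amalgamated free product. Their constants were $cd^7$, $cd^2$ and $c^d d!^2$, and they conjectured that the last could be made polynomial. We replace the first two by absolute constants, independent of both $d$ and $p$. We also prove the conjecture in sharp form. The best constant bounding the $L_p$ norm by the largest of their $2d+1$ norms is exactly $(2d+1)^{1/p}$ for $2<p\le4$, and has order $d^{1-3/p}$ for $p\ge4$. Analogous sharp bounds hold for free groups with operator coefficients.

## 1. Introduction

### Setting

Let $\mathcal A$ be the reduced free product of von Neumann algebras $A_1,\dots,A_n$, amalgamated over $\mathcal B$, with conditional expectation $E:\mathcal A\to\mathcal B$. Until Section 7 we assume that $\mathcal A$ has a normal faithful finite trace $\tau=\tau\circ E$, not necessarily normalized. Section 7 removes this assumption for $p<\infty$.

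A *reduced word* of length $d\ge1$ is a product $a_1\cdots a_d$ with $a_i\in A_{k_i}$, $E(a_i)=0$ and $k_i\ne k_{i+1}$. Elements of $\mathcal B$ count as words of length $0$. Let $\mathcal W_d$ be the span of the reduced words of length $d$. On $L_2(\mathcal A)$, let $P_d$ be the projection onto the closure of $\mathcal W_d$. Let $L_k$ and $R_k$ be the projections onto the words that begin, respectively end, in $A_k$.

As in [JPX], $|u\rangle$ denotes a column over $\mathcal B$ with $|u\rangle^*|u'\rangle=E(u^*u')$, and $\langle v|=|v^*\rangle^*$. For finitely many $u$'s one can take the columns of the square root of their Gram matrix. Let $x=\sum_\alpha a_1^\alpha\cdots a_d^\alpha\in\mathcal W_d$ be a sum of reduced words, with $a_i^\alpha\in A_{k_i(\alpha)}$. Its $2d+1$ *cut norms* are

$$N_{2j}(x)=\Big\|\sum_\alpha |a_1^\alpha\cdots a_j^\alpha\rangle\langle a_{j+1}^\alpha\cdots a_d^\alpha|\Big\|_p\qquad(0\le j\le d),$$

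$$N_{2j-1}(x)=\Big(\sum_{k}\Big\|\sum_{\alpha:\,k_j(\alpha)=k}|a_1^\alpha\cdots a_{j-1}^\alpha\rangle\, a_j^\alpha\,\langle a_{j+1}^\alpha\cdots a_d^\alpha|\Big\|_p^p\Big)^{1/p}\qquad(1\le j\le d).$$

In particular $N_0(x)=\|E(xx^*)^{1/2}\|_p$ and $N_{2d}(x)=\|E(x^*x)^{1/2}\|_p$. Both are at most $\|x\|_p$ for $p\ge2$. The sum $\sum_sN_s(x)$ is the quantity $\Sigma_1+\Sigma_2$ of [JPX].

### Previous results

For $2\le p\le\infty$, Junge, Parcet and Xu [JPX, Theorems A, B, C] proved the following.

* **(A)** If $x=\sum_kx_k$ with $x_k=L_kR_kx_k\in\mathcal W_d$, then $\|x\|_p\sim_{cd^7}(\sum_k\|x_k\|_p^p)^{1/p}+N_0(x)+N_{2d}(x)$.
* **(B)** The length-reduction formula of Theorem 2(b) below holds with constant $cd^2$.
* **(C)** For $x\in\mathcal W_d$, $\|x\|_p\sim_{c^dd!^2}\sum_sN_s(x)$.

They improved the constant in the lower estimate of (C) to $O(d^{5/2})$, and conjectured that the upper estimate holds with polynomial growth [JPX, Remark 3.8].

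The best other results I know of are these.

* At $p=\infty$, (A) and (B) hold with absolute constants [JPX]. Ricard and Xu [RX1] proved $\max_sN_s\le\|x\|_\infty\le(2d+1)\max_sN_s$.
* For $p<\infty$, Mei and Ricard [MR] proved (A), and Mei, Ricard and Xu [MRX] proved (B), with constants independent of $d$. These results need no homogeneity, but their constants are unbounded as $p\to\infty$. Iterating the second gives a constant $c_p^d$ in (C).
* For free groups with operator coefficients, Buchholz [Bu] treated $p=\infty$, and Parcet and Pisier [PP] treated all $p$ with a constant $c_d$. For even integers $p$, de la Salle [dlS] obtained $\|x\|_p\le4^5(d+1)\max_j\|M_j\|_p$, in the notation of Theorem 3. He remarked that one expects $\sum_j\|M_j\|_p$ in place of $(d+1)\max_j\|M_j\|_p$.
* For free groups with scalar coefficients, $\|x\|_p\le(d+1)^{1-3/p}\|x\|_2$ when $p\ge4$ [RX2].

### New results

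For $2\le p\le\infty$ define $r$ and $C_p$ by

$$\frac1r=\max\Big\{\frac1p,\ 1-\frac3p\Big\},\qquad C_p=\begin{cases}1,&2\le p\le4\text{ or }p=\infty,\\2,&4<p<\infty.\end{cases}$$

**Theorem 1 (sharp Khintchine inequality).** *For $2\le p\le\infty$, $d\ge1$ and $x\in\mathcal W_d$,*

$$2^{\frac2p-1}\max_{0\le s\le2d}N_s(x)\le\|x\|_p\le C_p\Big(\sum_{s=0}^{2d}N_s(x)^r\Big)^{1/r}.\tag{1}$$

*Let $K(p,d)$ be the best constant in $\|x\|_p\le K(p,d)\max_sN_s(x)$, over all amalgamated free products. Then*

$$K(p,d)=(2d+1)^{1/p}\qquad(2<p\le4),$$

$$\tfrac1\pi(2d+1)^{1-3/p}\le K(p,d)\le2(2d+1)^{1-3/p}\qquad(4\le p\le\infty).$$

Thus, for $p>2$, $r$ is the largest exponent for which the upper bound in (1) holds uniformly in $d$. Since $r\ge1$, (1) gives

$$\tfrac12\|x\|_p\le\Sigma_1+\Sigma_2\le2(2d+1)\|x\|_p .$$

So the constant conjectured in [JPX] to be polynomial is in fact absolute. The linear growth on the right is necessary: for a reduced word in unitaries, every $N_s(x)$ equals $\|x\|_p$.

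**Theorem 2 (absolute constants in (A) and (B)).** *Let $2\le p\le\infty$, $d\ge1$ and $x\in\mathcal W_d$.*

*(a) Let $\mathsf m(x)$ be the norm of the matrix $[L_kR_lx]_{k,l}$ in $L_p(\mathbb M_n\otimes\mathcal A)$. Then*

$$\|x\|_p\le\mathsf m(x)+2^{2/p}\big(N_0(x)+N_{2d}(x)\big),\qquad \mathsf m(x)\le\|x\|_p+3\big(N_0(x)+N_{2d}(x)\big).$$

*In particular, if $x=\sum_kx_k$ with $x_k=L_kR_kx_k\in\mathcal W_d$, then*

$$\tfrac12\|x\|_p\le\Big(\sum_k\|x_k\|_p^p\Big)^{1/p}+\Big\|\Big(\sum_kE(x_kx_k^*)\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_kE(x_k^*x_k)\Big)^{1/2}\Big\|_p\le9\|x\|_p .$$

*(b) Write $x=\sum_\alpha u_\alpha a_\alpha$ with $a_\alpha\in A_{k(\alpha)}$, $E(a_\alpha)=0$, $u_\alpha\in\mathcal W_{d-1}$ and $R_{k(\alpha)}u_\alpha=0$. Then*

$$\tfrac14\|x\|_p\le\Big\|\sum_\alpha u_\alpha\langle a_\alpha|\Big\|_p+\Big\|\sum_\alpha|u_\alpha\rangle a_\alpha\Big\|_p\le12\|x\|_p .$$

Part (a) also removes the factor $d^{14}$ from [JPX, Corollary 2.15]. Like [JPX], and unlike [MR, MRX], Theorem 2 concerns homogeneous polynomials.

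**Theorem 3 (free groups).** *Let $x=\sum_{|g|=d}b_g\otimes\lambda(g)$ be a finite sum over words of length $d$ in a free group, with coefficients in a finite von Neumann algebra. Put $b_g=0$ for $|g|\ne d$, and $M_j=[b_{gh}]_{|g|=j,\,|h|=d-j}$. Then, for $2\le p\le\infty$,*

$$\|x\|_p\le C_p\Big(\sum_{j=0}^d\|M_j\|_p^r\Big)^{1/r}.$$

*On $\mathbb F_\infty$, the best constant in front of $\max_j\|M_j\|_p$ is exactly $(d+1)^{1/p}$ for $2<p\le4$. For $p\ge4$ it is $(d+1)^{1-3/p}$ up to absolute factors.*

In particular $\|x\|_p\le2\sum_j\|M_j\|_p$, the bound de la Salle expected, for every $p\ge2$.

### Method and credit

We move a cut through the word, half a letter at a time, and follow a weighted $L_2$ norm. Each step produces an additive error. These errors satisfy both a Hilbert–Schmidt bound and an orthogonality relation, and a spectral truncation combines the two. No constants are multiplied along the way.

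Testing $x$ as a multiplier from $L_q$ to $L_2$ comes from [JPX]. The projections $\Pi_s$ of Section 3 are the compressions used in [RX1]. Lemma 5 is an operator-algebraic form of the Julg–Valette observation [JV] that the parent map of a rooted tree intertwines a group element except along one geodesic. Completely positive maps related to our $\Theta$ are used for radial multipliers in [HM].

## 2. An abstract inequality

Let $(\mathcal A,\tau)$ be a finite von Neumann algebra, contained unitally in a semifinite von Neumann algebra $(\mathcal M,\operatorname{Tr})$. The two traces need not agree on $\mathcal A$. Norms of $x,z,w\in\mathcal A$ refer to $\tau$, and the other norms in this section refer to $\operatorname{Tr}$.

Let $\Theta:\mathcal A\to\mathcal M$ be a completely positive contraction, and put
$$D(z)=z-\Theta(z).$$
Let $\Pi_0,\dots,\Pi_\ell$ be mutually orthogonal projections in $\mathcal M$. Let $X_s\in\Pi_s\mathcal M\cap L_2(\mathcal M)$, let $X_{-1}=0$, and let $x\in\mathcal A$. Assume that for all $z,w\in\mathcal A$ and $0\le s\le\ell$,

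$$\|D(z)\Pi_s\|_2\le\|z\|_2,\qquad\sum_t\|\Pi_tD(z)\Pi_t\|_2^2\le\|z\|_2^2,\tag{H1}$$

$$\operatorname{Tr}(X_s^*\Theta(w)X_s)=\operatorname{Tr}(X_{s-1}^*wX_{s-1}),\qquad\operatorname{Tr}(X_\ell^*wX_\ell)=\tau(x^*wx).\tag{H2}$$

**Proposition 4.** *Under these assumptions, $\|x\|_p\le C_p(\sum_s\|X_s\|_p^r)^{1/r}$ for $2\le p\le\infty$.*

*Proof.* **Step 1: the case $2\le p\le4$.** Put $\Delta(w)=\sum_s\Pi_sD(w)\Pi_s$ and $\rho=\sum_sX_sX_s^*$. Telescoping (H2) gives

$$\tau(wxx^*)=\sum_s\operatorname{Tr}(X_s^*D(w)X_s)=\operatorname{Tr}(\Delta(w)\rho).\tag{2}$$

We claim that

$$\|\Delta(w)\|_\nu\le\|w\|_\nu\qquad(w\ge0,\ 2\le\nu\le\infty).\tag{3}$$

For $\nu=2$ this is (H1). For $\nu=\infty$ it holds because $w$ and $\Theta(w)$ both lie between $0$ and $\|w\|_\infty$.

For $2<\nu<\infty$ and $\lambda>0$, write $w=\min(w,\lambda)+(w-\lambda)_+$. By the case $\nu=\infty$, the generalized singular numbers [FK] satisfy
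$$\mu_t(\Delta(w))\le\lambda+\mu_t\big(\Delta((w-\lambda)_+)\big).$$
The case $\nu=2$ now gives
$$\operatorname{Tr}\big((|\Delta(w)|-\lambda)_+^2\big)\le\tau\big((w-\lambda)_+^2\big).$$
Integrate against $\lambda^{\nu-3}d\lambda$. Since $\int_0^\infty(t-\lambda)_+^2\lambda^{\nu-3}d\lambda=c_\nu t^\nu$ with $0<c_\nu<\infty$, this proves (3).

Take $\nu\ge2$ conjugate to $p/2$. By (2), (3) and duality, $\|xx^*\|_{p/2}\le\|\rho\|_{p/2}$. The summands of $\rho$ have orthogonal supports, so $\|x\|_p^p\le\sum_s\|X_s\|_p^p$.

**Step 2: a weighted estimate.** Fix $t_0,\dots,t_\ell\ge0$, and split
$$Y_s=X_s1_{[0,t_s]}(|X_s|),\qquad Z_s=X_s-Y_s.$$
We claim that for every $z\in\mathcal A$,

$$\|zx\|_2\le\Big(\sum_st_s\Big)\|z\|_2+\Big(\sum_s\|Z_s\|_4^4\Big)^{1/4}\|z\|_4.\tag{4}$$

Put $w=z^*z$, $f_s=\|zX_s\|_2$ and $g_s=\operatorname{Tr}(Y_s^*\Theta(w)Y_s)^{1/2}$. Since $X_sX_s^*=Y_sY_s^*+Z_sZ_s^*$, (H2) gives $g_s\le f_{s-1}$. By the Kadison–Schwarz inequality $\Theta(z)^*\Theta(z)\le\Theta(w)$ and by (H1),
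$$\|zY_s\|_2\le\|\Theta(z)Y_s\|_2+\|D(z)\Pi_sY_s\|_2\le g_s+t_s\|z\|_2 .$$

Put $h_s=\|\Pi_sD(w)\Pi_s\|_2\|Z_s\|_4^2$. By (H2),
$$\begin{aligned}f_s^2-f_{s-1}^2&=\operatorname{Tr}(D(w)X_sX_s^*)\\&=\|zY_s\|_2^2-g_s^2+\operatorname{Tr}(D(w)Z_sZ_s^*)\\&\le2f_{s-1}t_s\|z\|_2+t_s^2\|z\|_2^2+h_s .\end{aligned}$$
Thus $f_s^2\le(f_{s-1}+t_s\|z\|_2)^2+h_s$.

For $a,b,h\ge0$ we have $(a+\sqrt b)^2+h\le(a+\sqrt{b+h})^2$. Induction from $f_{-1}=0$ therefore yields
$$\|zx\|_2=f_\ell\le\Big(\sum_st_s\Big)\|z\|_2+\Big(\sum_sh_s\Big)^{1/2}.$$
By Cauchy–Schwarz and (H1), $\sum_sh_s\le\|z\|_4^2(\sum_s\|Z_s\|_4^4)^{1/2}$. This proves (4).

**Step 3: the case $p>4$.** For $p=\infty$, take $t_s=\|X_s\|_\infty$ in (4).

Let $4<p<\infty$. We may assume $x\neq0$ and normalize so that the numbers $\omega_s=\|X_s\|_p^r$ sum to $1$. Then $\|X_s\|_p^p=\omega_s^{p-3}$. For $\lambda>0$, apply (4) with
$$t_s=\lambda\omega_s/2,\qquad z=|x^*|\,1_{(\lambda,\infty)}(|x^*|).$$
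Here $\|zx\|_2=\|z\|_4^2$ and $\lambda\|z\|_2\le\|z\|_4^2$. The first term on the right of (4) is therefore at most half the left side. Absorbing it gives
$$\tau\big(|x|^41_{(\lambda,\infty)}(|x|)\big)\le16\sum_s\operatorname{Tr}\big(|X_s|^41_{(\lambda\omega_s/2,\infty)}(|X_s|)\big).$$
Integrate against $(p-4)\lambda^{p-5}d\lambda$, omitting any terms with $X_s=0$:
$$\|x\|_p^p\le16\sum_s(2/\omega_s)^{p-4}\omega_s^{p-3}=2^p.\qquad\square$$

We record one more consequence of (H1). Since $\|D(z)\|_\infty\le2\|z\|_\infty$, complex interpolation gives

$$\|D(z)\Pi_s\|_q\le2^{1-2/q}\|z\|_q\qquad(2\le q\le\infty).\tag{5}$$

## 3. Free products: proof of (1)

### The algebra $\mathcal M$ and the map $\Theta$

Put $A_0=\mathcal B$ and $H=L_2(\mathcal A)$. For $0\le k\le n$, let $E_k:\mathcal A\to A_k$ be the trace-preserving expectation and $e_k:H\to L_2(A_k)$ the corresponding projection.

The basic construction $\mathcal M_k=\langle\mathcal A,e_k\rangle$ is the algebra of bounded right $A_k$-modular operators on $H$. It has a normal faithful semifinite trace with $\operatorname{Tr}(ae_kb)=\tau(ab)$ for $a,b\in\mathcal A$. The projection $e_k$ commutes with $A_k$ and has central support $1$ in $\mathcal M_k$. Set
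$$\mathcal M=\bigoplus_{k=0}^n\mathcal M_k,$$
with the sum of these traces and with $\mathcal A$ embedded diagonally. In $\mathcal M$ we have $e_kae_l=\delta_{kl}E_k(a)e_k$.

Fix $k\ge1$ and write $R_k^\perp=1-R_k$. If $u,v$ are reduced words not ending in $A_k$, possibly of length $0$, then

$$E_k(u^*v)=E(u^*v).\tag{6}$$

Indeed, for centred $a\in A_k$ the word $va$ ends in $A_k$, so it is orthogonal to $u$.

By (6), multiplication defines a unitary $R_k^\perp H\otimes_{\mathcal B}L_2(A_k)\to H$. Hence $T\mapsto T\otimes1$ defines a normal unital $*$-homomorphism
$$\pi_k:R_k^\perp\mathcal M_0R_k^\perp\to\mathcal M_k,\qquad\pi_k(T)(\xi a)=(T\xi)a\quad(\xi\in R_k^\perp H,\ a\in A_k).$$
Again by (6), for $u,v$ as above,

$$\pi_k(ue_0v^*)=ue_kv^*.\tag{7}$$

The map $\pi_k$ preserves traces. Indeed, the normal traces $\operatorname{Tr}\circ\pi_k$ and $\operatorname{Tr}$ agree on the corner $e_0\mathcal M_0e_0=\mathcal Be_0$, and $e_0$ has central support $1$.

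Define a normal completely positive contraction $\Theta:\mathcal A\to\mathcal M$ and mutually orthogonal projections $\Pi_s$, $s\ge0$, by

$$\Theta(z)=\Big(\sum_{k=1}^nR_kzR_k\Big)\oplus\bigoplus_{k=1}^n\pi_k(R_k^\perp zR_k^\perp),$$

$$\Pi_{2j}=P_j\in\mathcal M_0,\qquad\Pi_{2j+1}=\bigoplus_{k=1}^n\pi_k(P_jR_k^\perp).$$

Note that $\Pi_0=e_0$, $\Theta(1)=1-\Pi_0$ and $\Theta(z)\Pi_0=0$.

### The cuts

For a reduced word $z=z_1\cdots z_m$ with $z_i\in A_{k_i}$, put
$$X_{2j}(z)=z_1\cdots z_j\,e_0\,z_{j+1}\cdots z_m\qquad(0\le j\le m),$$
$$X_{2j-1}(z)=z_1\cdots z_j\,e_{k_j}\,z_{j+1}\cdots z_m\qquad(1\le j\le m).$$
For $z\in\mathcal B$ put $X_0(z)=ze_0$.

**Lemma 5.** *For a reduced word $z$ of length $m\ge0$,*
$$D(z)=\sum_{s=0}^{2m}X_s(z),\qquad X_s(z)=\Pi_sX_s(z)\Pi_{2m-s}.$$

*Proof.* If $u$ is a reduced word of length $j$, then $ue_0=P_jue_0$. If moreover $u$ does not end in $A_k$, then $ue_0=P_jR_k^\perp ue_0$, and (7) gives $ue_k=\Pi_{2j+1}ue_k$. These identities and their adjoints prove the second assertion, because $e_{k_j}$ commutes with $z_j$.

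The first assertion is immediate for $m=0$, so let $m\ge1$. For a reduced word $y$ of length $l\ge0$, put
$$c(z,y)=z_1\cdots z_{m-l}\,E(z_{m-l+1}\cdots z_m\,y)\quad\text{if }l\le m,$$
and $c(z,y)=0$ if $l>m$. This is the term in the reduction of $zy$ in which all of $y$ is cancelled.

If $l=0$, then $c(z,y)=zy$. If $l\ge1$ and $y$ ends in $A_i$, every other term in the reduction of $zy$ ends in $A_i$. The term $c(z,y)$ vanishes unless $k_{m-l+1}=i$, and in that case it does not end in $A_i$.

It follows that the $\mathcal M_0$-component $z-\sum_kR_kzR_k$ of $D(z)$ sends $y$ to $c(z,y)$. The operator $\sum_jX_{2j}(z)$ does the same, since $E(z_{j+1}\cdots z_my)=0$ unless $m-j=l$.

For $k\ge1$, the $\mathcal M_k$-components of both sides are right $A_k$-modular. So it suffices to compare them on words $y$ not ending in $A_k$. The component of $D(z)$ sends such a $y$ to $R_k(zy)=R_kc(z,y)$. This equals $c(z,y)$ if $l<m$ and $k_{m-l}=k$, and is $0$ otherwise. The component of $\sum_jX_{2j-1}(z)$ sends $y$ to
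$$\sum_{j:\,k_j=k}z_1\cdots z_j\,E_k(z_{j+1}\cdots z_my).$$
By (6) we may replace $E_k$ by $E$, which gives the same vector. $\square$

Thus $X_s$ extends linearly to $\mathcal W_d$, by $X_s(x)=\Pi_sD(x)=D(x)\Pi_{2d-s}$. Moreover,

$$N_s(x)=\|X_s(x)\|_{L_p(\mathcal M)}.\tag{8}$$

To see this, note that each component of $X_s(x)$ has the form $X=\sum_\alpha u_\alpha a_\alpha e_kv_\alpha$ with $a_\alpha\in A_k$. When $k\ge1$, the words $u_\alpha$ and $v_\alpha^*$ do not end in $A_k$. Let $Y=\sum_\alpha|u_\alpha\rangle a_\alpha\langle v_\alpha|$. Expanding and using (6) gives $\operatorname{Tr}((X^*X)^i)=(\operatorname{tr}\otimes\tau)((Y^*Y)^i)$ for all $i\ge1$. Hence $X$ and $Y$ have the same singular numbers, which proves (8).

**Lemma 6.** *For $x\in\mathcal W_d$, conditions (H1) and (H2) hold with $\ell=2d$ and $X_s=X_s(x)$.*

*Proof.* We begin with (H2). Its second identity holds because $X_{2d}(x)=xe_0$. Its first identity holds for $s=0$ because $\Theta(w)\Pi_0=0$. For $s\ge1$ it suffices to prove

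$$\operatorname{Tr}\big(X_s(x')^*\Theta(w)X_s(x)\big)=\operatorname{Tr}\big(X_{s-1}(x')^*wX_{s-1}(x)\big)\tag{9}$$

for reduced words $x,x'$ of length $d$. Write $x=uv$ and $x'=u'v'$, where $u,u'$ have length $\lfloor s/2\rfloor$.

Suppose $s$ is even, and let $u,u'$ end in $A_k,A_{k'}$. Then $X_s(x)=ue_0v$ and $X_{s-1}(x)=ue_kv$. The two sides of (9) are
$$\delta_{kk'}\,\tau\big(u'^*wu\,E(vv'^*)\big)\qquad\text{and}\qquad\delta_{kk'}\,\tau\big(u'^*wu\,E_k(vv'^*)\big).$$
They agree by (6).

Suppose $s$ is odd, and let $v,v'$ begin in $A_k,A_{k'}$. Then $X_s(x)=ue_kv$ and $X_{s-1}(x)=ue_0v$. When $k=k'$, (7) gives
$$e_ku'^*\Theta(w)ue_k=\pi_k(e_0u'^*wue_0)=E(u'^*wu)e_k .$$
The two sides of (9) are therefore
$$\delta_{kk'}\,\tau\big(v'^*E(u'^*wu)v\big)\qquad\text{and}\qquad\tau\big(v'^*E(u'^*wu)v\big).$$
The second vanishes by freeness when $k\ne k'$. This proves (H2).

Taking $w=1$ in (H2) shows that $\|X_s(x)\|_2=\|x\|_2$ for every degree and every cut. Now let $z=\sum_mz^{(m)}$ be a finite sum with $z^{(m)}\in\mathcal W_m$. By Lemma 5,
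$$D(z)\Pi_s=\sum_{m\ge s/2}X_{2m-s}(z^{(m)}),\qquad\Pi_sD(z)\Pi_s=X_s(z^{(s)}).$$
The terms of the first sum have orthogonal left supports. So (H1) holds for such $z$. It extends to all $z\in\mathcal A$ by Kaplansky's density theorem, the normality of $D$, and the weak\* lower semicontinuity of $\|\cdot\|_2$ on $\mathcal M$. $\square$

Proposition 4 and (8) now give the upper bound in (1). The lower bound is (5), applied to $X_s(x)=D(x)\Pi_{2d-s}$. The upper bounds on $K(p,d)$ follow from (1), and the lower bounds are proved in Section 6.

## 4. Proof of Theorem 2

Let $1/p+1/q=1/2$ and $\kappa=2^{2/p}=2^{1-2/q}\in[1,2]$. For $x\in\mathcal W_d$ put
$$S_s(x)=\sup\{\|zX_s(x)\|_2:\ z\in\mathcal A,\ \|z\|_q\le1\}.$$

**Lemma 7.** *For $1\le s\le2d$,*
$$S_s(x)\le S_{s-1}(x)+\kappa N_s(x),\qquad S_{s-1}(x)\le S_s(x)+(1+\kappa)N_s(x).$$

*Proof.* Let $\|z\|_q\le1$ and write $X_s=X_s(x)$. By (5) and Hölder's inequality,

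$$\big|\,\|zX_s\|_2-\|\Theta(z)X_s\|_2\big|\le\|D(z)\Pi_sX_s\|_2\le\kappa N_s(x).\tag{10}$$

Put $\Gamma=\Pi_s\big(\Theta(z^*z)-\Theta(z)^*\Theta(z)\big)\Pi_s\ge0$. By (H2),

$$\|zX_{s-1}\|_2^2=\|\Theta(z)X_s\|_2^2+\operatorname{Tr}(X_s^*\Gamma X_s).\tag{11}$$

The first inequality follows from (10) and (11). The second follows as well once we show $\|\Gamma\|_{q/2}\le1$, since the last term of (11) is then at most $N_s(x)^2$.

If $s=2j$, put $T_k(z)=R_k^\perp zR_kP_j=D(z)\Pi_{2j}R_k\in\mathcal M_0$. Then $\Gamma=\sum_k|T_k(z)|^2$, and the summands have orthogonal supports.

If $s=2j+1$, put $T_k(z)=R_kzR_k^\perp P_j=R_kD(z)\Pi_{2j}\in\mathcal M_0$. Then $\Gamma=\bigoplus_k\pi_k(|T_k(z)|^2)$.

In both cases $\|\Gamma\|_{q/2}=(\sum_k\|T_k(z)\|_q^q)^{2/q}$. The linear map $z\mapsto(T_k(z))_k$ satisfies
$$\max_k\|T_k(z)\|_\infty\le\|z\|_\infty,\qquad\sum_k\|T_k(z)\|_2^2\le\|D(z)\Pi_{2j}\|_2^2\le\|z\|_2^2 .$$
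Interpolation gives $\|\Gamma\|_{q/2}\le\|z\|_q^2\le1$. $\square$

If $\|zX_s(x)\|_2^2=\tau(z^*zG)$ for all $z$, with $G\in\mathcal A_+$, then $S_s(x)=\|G^{1/2}\|_p$. In the notation of Theorem 2(b),
$$X_0=e_0x,\qquad X_{2d-2}=\sum_\alpha u_\alpha e_0a_\alpha,\qquad X_{2d-1}=\sum_l(R_lx)e_l,\qquad X_{2d}=xe_0 .$$
Hence $S_0(x)=N_0(x)$, $S_{2d}(x)=\|x\|_p$, and
$$S_{2d-2}(x)=\Big\|\sum_\alpha u_\alpha\langle a_\alpha|\Big\|_p,\qquad S_{2d-1}(x)=\Big\|\Big(\sum_l(R_lx)(R_lx)^*\Big)^{1/2}\Big\|_p .$$

We also use that $\mathbb M_m\otimes\mathcal A$ is the free product of the algebras $\mathbb M_m\otimes A_k$ over $\mathbb M_m\otimes\mathcal B$. Matrix units are denoted $\varepsilon_{il}$.

**Proof of (a).** Let $y=\sum_l\varepsilon_{l1}\otimes(R_lx)^*$. It is homogeneous of degree $d$ in $\mathbb M_n\otimes\mathcal A$, and $R_ky=\sum_l\varepsilon_{l1}\otimes(L_kR_lx)^*$. Therefore
$$\|y\|_p=S_{2d-1}(x),\qquad S_{2d-1}(y)=\mathsf m(x),\qquad N_{2d}(y)=N_0(x).$$
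Applying Lemma 7 with $s=2d$ to both $x$ and $y$ gives the two stated inequalities.

If $x=\sum_kx_k$ with $x_k=L_kR_kx_k$, the matrix $[L_kR_lx]$ is diagonal, so $\mathsf m(x)=(\sum_k\|x_k\|_p^p)^{1/p}$. By freeness, $E(xx^*)=\sum_kE(x_kx_k^*)$ and $E(x^*x)=\sum_kE(x_k^*x_k)$. Since $N_0(x),N_{2d}(x)\le\|x\|_p$, the last assertion follows. $\square$

**Proof of (b).** Let $y=\sum_\alpha|u_\alpha\rangle a_\alpha$. It is homogeneous of degree one in some $\mathbb M_m\otimes\mathcal A$. By the definitions and freeness, $N_i(y)=N_{2d-2+i}(x)$ for $i=0,1,2$.

Put $U=S_{2d-2}(x)$, $V=\|y\|_p$ and $b=N_{2d-1}(x)+N_{2d}(x)$. The lower bound in (1), applied to $x$ and to $y$, gives
$$b\le(1+2/\kappa)\min\{\|x\|_p,V\},\qquad N_0(y)\le(2/\kappa)\|x\|_p .$$
Note that $\kappa+2/\kappa\le3$. Two steps of Lemma 7, for $x$ or for $y$, give
$$\|x\|_p\le U+\kappa b\le U+4V,$$
$$U\le\|x\|_p+(1+\kappa)b\le7\|x\|_p,\qquad V\le N_0(y)+\kappa b\le5\|x\|_p.\qquad\square$$

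## 5. Free groups: the inequality of Theorem 3

Let $\mathcal B$ be the coefficient algebra, $\mathcal A=\mathcal B\bar\otimes L(\mathbb F)$ and $\mathcal M=\mathcal B\bar\otimes B(\ell_2\mathbb F)$. Let $\Pi_j$ project onto the words of length $j$. For each generator or inverse generator $a$, let $R_a$ project onto the words with last letter $a$. Put $\Theta(z)=\sum_aR_azR_a$.

The $(g,h)$ entry of $z\in\mathcal A$ is the Fourier coefficient $\hat z(gh^{-1})$. The map $D$ keeps this entry exactly when $|gh^{-1}|=|g|+|h|$. So each Fourier coefficient occurs at most once in $D(z)\Pi_j$, and at most once in $\sum_j\Pi_jD(z)\Pi_j$. This proves (H1).

The operator $X_j=\Pi_jD(x)$ is $M_j$ with its columns relabelled, and
$$\operatorname{Tr}(X_j^*wX_j)=\sum_{|h|=d-j}\ \sum_{|g|=|g'|=j}\tau\big(b_{g'h}^*\,\hat w(g'g^{-1})\,b_{gh}\big).$$
For $j=d$ this is $\tau(x^*wx)$. Replacing $w$ by $\Theta(w)$ restricts the sum to pairs $g=ua$, $g'=u'a$ with the same last letter. For $j=0$ there are no such pairs. For $j\ge1$ we have $g'g^{-1}=u'u^{-1}$, and taking $ah$ as the new suffix gives the corresponding sum for $j-1$.

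Thus (H2) holds with $\ell=d$, and Proposition 4 applies. $\square$

## 6. Sharpness

### The range $2<p\le4$

Take $\mathcal B=\mathbb M_m$ with its usual trace. Take free factors $\mathbb M_m\otimes L_\infty(\mathbb T)$ indexed by pairs $(i,t)$, with $1\le i\le m$ and $1\le t\le d$. Let $g_{i,t}$ be the generating Haar unitary of the corresponding copy of $L_\infty(\mathbb T)$. For each $0\le s\le2d$ we construct $x^{(s)}\in\mathcal W_d$ with

$$\|x^{(s)}\|_p=N_s(x^{(s)})=1,\qquad N_{s'}(x^{(s)})^p=m^{1-p/2}\quad(s'\ne s).\tag{12}$$

For $s=2j$, let
$$x^{(2j)}=\frac1m\sum_{i,l=1}^m\varepsilon_{il}\otimes g_{i,1}\cdots g_{i,j}\,g_{l,j+1}\cdots g_{l,d}.$$
This is a normalized column of unitaries times a normalized row of unitaries. It is therefore a partial isometry whose support has trace $1$.

After zero rows and columns are deleted, its cut $2j$ is the $m\times m$ matrix with all entries $1/m$. At a cut to the left of $2j$, the index $i$ is determined by the row and also by the column, or by the direct summand. That cut is a direct sum of $m$ rows, each having the single singular value $m^{-1/2}$. Cuts to the right of $2j$ are symmetric. This proves (12) for even $s$.

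For $s=2j-1$, choose $h$ in the $(1,j)$-th copy of $L_\infty(\mathbb T)$ taking each of the values $\pm m^{1/p}$ on a set of measure $1/(2m)$, and vanishing elsewhere. Put
$$x^{(2j-1)}=\varepsilon_{11}\otimes g_{1,1}\cdots g_{1,j-1}\,h\,g_{1,j+1}\cdots g_{1,d}.$$
Its $L_p$ norm and its cut norm $N_{2j-1}$ equal $\|h\|_p=1$. Every other cut norm equals $\|h\|_2=m^{1/p-1/2}$. This proves (12) for odd $s$.

Now let $x=\bigoplus_sx^{(s)}$, in the free product amalgamated over $\ell_\infty^{2d+1}\otimes\mathbb M_m$. Then
$$\|x\|_p^p=2d+1,\qquad N_s(x)^p=1+2d\,m^{1-p/2}\quad\text{for every }s .$$
Letting $m\to\infty$ gives $K(p,d)\ge(2d+1)^{1/p}$. Using only the even $s$ gives the lower bound $(d+1)^{1/p}$ in Theorem 3.

### The range $4\le p\le\infty$

Take $\mathcal B=\mathbb C$ and $A_k=L(\mathbb Z_2)$ for $1\le k\le n$. Let $\chi_j$ be the sum of all group elements of length $j$, and put $x=n^{-d/2}\chi_d$.

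Each even cut of $x$ is a scalar matrix. Each odd cut is a direct sum of scalar matrices multiplied by unitaries. Their Hilbert–Schmidt norms equal $\|x\|_2\le1$, so $N_s(x)\le1$ for all $s$.

By the free central limit theorem, $n^{-1/2}\chi_1$ converges in moments to a standard semicircular variable. We have
$$\chi_1^2=\chi_2+n,\qquad\chi_1\chi_j=\chi_{j+1}+(n-1)\chi_{j-1}\quad(j\ge2).$$
Hence $x$ converges in distribution to the $d$-th Chebyshev polynomial of the second kind in that variable. For $p<\infty$ this gives
$$\liminf_{n\to\infty}\|x\|_p^p\ge\frac2\pi\int_0^\pi\Big|\frac{\sin(d+1)\theta}{\sin\theta}\Big|^p\sin^2\theta\,d\theta .$$
On $0<\theta\le\pi/(2d+2)$ the quotient is at least $2(d+1)/\pi$, and $\sin\theta\ge2\theta/\pi$. The right side is therefore at least
$$\tfrac13(2/\pi)^p(d+1)^{p-3}\ge\pi^{-p}(2d+1)^{p-3}.$$
So $K(p,d)\ge\pi^{-1}(2d+1)^{1-3/p}$. The case $p=\infty$ follows from $\|x\|_\infty\ge\|x\|_p$ by letting $p\to\infty$.

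The same computation on $\mathbb F_n$, with $2n$ in place of $n$, gives the lower bound in Theorem 3. This completes the proofs of Theorems 1 and 3.

## 7. Non-tracial free products

In the general setting of [JPX], $\mathcal B$ has a normal faithful state $\varphi$, and $\phi=\varphi\circ E$ has density $d_\phi$ in Haagerup's space $L_1(\mathcal A)$. The homogeneous polynomials of degree $d$ form the closure $\mathbf P(p,d)$ of $\mathcal W_d\,d_\phi^{1/p}$ in $L_p(\mathcal A)$.

**Proposition 8.** *For $2\le p<\infty$, inequality (1) and Theorem 2 hold on $\mathbf P(p,d)$ with the same constants.*

For $p=\infty$, estimates of the same order in this setting are already in [RX1, JPX].

*Proof.* For fixed $d$, all the seminorms in these statements are $L_p$-continuous on $\mathbf P(p,d)$, by [JPX, Theorems B, C and Corollary 2.15]. It therefore suffices to approximate $x=\sum_\alpha a_1^\alpha\cdots a_d^\alpha d_\phi^{1/p}$ by homogeneous polynomials in tracial free products.

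We use Haagerup's reduction [HJX, Section 2]. Let $G=\bigcup_m2^{-m}\mathbb Z$, and let hats denote crossed products by the modular group restricted to $G$. Since $\sigma^\phi$ preserves each $A_k$ and commutes with $E$, the algebras $\hat A_k$ are free over $\hat{\mathcal B}$ for the extended expectation $\hat E$.

The reduction provides bounded positive elements $b_m\in\lambda(G)''\subset\hat{\mathcal B}$, lying in the centralizer of the dual state $\hat\phi$, with the following properties:

* The modular group $\operatorname{Ad}(e^{-itb_m})\circ\sigma_t^{\hat\phi}$ of $\phi_m=\hat\phi(e^{-b_m}\,\cdot)$ is $2^{-m}$-periodic.
* Its average $\Phi_m$ over a period is a conditional expectation onto the centralizer of $\phi_m$.
* $\Phi_m(a)\to a$ $\sigma$-strongly for every $a\in\hat{\mathcal A}$.

Because $b_m\in\hat{\mathcal B}$, the map $\Phi_m$ preserves $\hat A_k$ and commutes with $\hat E$. So the algebras $\Phi_m(\hat A_k)$ are free over $\Phi_m(\hat{\mathcal B})$. They generate a free product $\mathcal A_m$ on which $\phi_m$ is an $\hat E$-invariant finite trace.

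Both $\mathcal A$ and $\mathcal A_m$ are invariant under $\sigma^{\hat\phi}$. Their $L_p$ spaces thus embed isometrically in $L_p(\hat{\mathcal A})$, compatibly with the expectations and with matrix amplification. These embeddings preserve all our seminorms. Put
$$x_m=\sum_\alpha\Phi_m(a_1^\alpha)\cdots\Phi_m(a_d^\alpha)\,d_{\hat\phi}^{1/p}.$$
In the tracial description of $L_p(\mathcal A_m)$, the last factor corresponds to $e^{b_m/p}\in\Phi_m(\hat{\mathcal B})$. So $x_m$ is a homogeneous polynomial of degree $d$ to which the tracial results apply.

The products $\Phi_m(a_1^\alpha)\cdots\Phi_m(a_d^\alpha)$ are uniformly bounded and converge strongly to $a_1^\alpha\cdots a_d^\alpha$. Since $p<\infty$, it follows that $x_m\to x$ in $L_p(\hat{\mathcal A})$. Passing to the limit proves the proposition. $\square$

## References

[Bu] A. Buchholz, *Norm of convolution by operator-valued functions on free groups*, Proc. Amer. Math. Soc. 127 (1999).

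[dlS] M. de la Salle, *Strong Haagerup inequalities with operator coefficients*, J. Funct. Anal. 257 (2009); arXiv:0903.0303.

[FK] T. Fack and H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986).

[HJX] U. Haagerup, M. Junge and Q. Xu, *A reduction method for noncommutative $L_p$-spaces and applications*, Trans. Amer. Math. Soc. 362 (2010).

[HM] U. Haagerup and S. Möller, *Radial multipliers on reduced free products of operator algebras*, J. Funct. Anal. 263 (2012); arXiv:1201.0609.

[JPX] M. Junge, J. Parcet and Q. Xu, *Rosenthal type inequalities for free chaos*, Ann. Probab. 35 (2007); arXiv:math/0511732.

[JV] P. Julg and A. Valette, *K-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree*, J. Funct. Anal. 58 (1984).

[MR] T. Mei and É. Ricard, *Free Hilbert transforms*, Duke Math. J. 166 (2017); arXiv:1605.02125.

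[MRX] T. Mei, É. Ricard and Q. Xu, *A Hörmander–Mikhlin multiplier theory for free groups and amalgamated free products of von Neumann algebras*, Adv. Math. 403 (2022); arXiv:2103.04368.

[PP] J. Parcet and G. Pisier, *Non-commutative Khintchine type inequalities associated with free groups*, Indiana Univ. Math. J. 54 (2005); arXiv:math/0312300.

[RX1] É. Ricard and Q. Xu, *Khintchine type inequalities for reduced free products and applications*, J. Reine Angew. Math. 599 (2006); arXiv:math/0505302.

[RX2] É. Ricard and Q. Xu, *A noncommutative martingale convexity inequality*, Ann. Probab. 44 (2016); arXiv:1405.0431.
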